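# Flux and current-line statistics in random waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** The current in a two-dimensional random superposition of plane waves is studied beyond its local statistics. The distribution of the flux through an aperture of arbitrary width is obtained exactly. Its characteristic function is expressed by a solution of the radial sinh-Gordon equation, and the known exponential distribution of the current is the limit of zero width. On large scales the stream function converges to Lévy's Brownian field. From this it is proved that all current lines are bounded, and that the distribution of their diameters lies between two power laws. An arbitrarily small net current opens a positive fraction of the lines, and this fraction is bounded from both sides.

## I. Introduction

Much of what is known about wave functions in chaotic billiards rests on Berry's proposal [1] to replace them locally by a sum of plane waves with a common wave number $k$ and random amplitudes and directions. The result is a Gaussian random field. In an open billiard, or one without time-reversal symmetry, this field is complex, $\psi=\psi_R+i\psi_I$, and carries a current
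$$
\mathbf j=\mathrm{Im}\,(\psi^*\nabla\psi)=\psi_R\nabla\psi_I-\psi_I\nabla\psi_R .
$$

Saichev *et al.* [2] showed that each component of $\mathbf j$ has a two-sided exponential distribution. Berry and Dennis [3] calculated the pair correlations of the vortices. Barth and Stöckmann [4] confirmed the current distribution and the vortex pair correlation function in microwave billiards. Later work treated the current auto-correlation function [5], corrections due to a fluctuating phase rigidity [6], and the correlations of vortices with saddle points [7]. These results concern the field at one or two points.

The flow pattern as a whole is encoded in a stream function, which Berry and Dennis [8] constructed for superpositions of plane waves. Its differences are fluxes, and its contours are the current lines. Recently Gass, Peccati, and Stecconi [9] found that many observables of a real random wave, among them its square, converge as random distributions to a fractional Gaussian field. Contours of random stream functions have been studied by scaling arguments and simulations [10–12]. Their boundedness has been proved for stationary fields with positive correlations [13], but the stream function of a random wave is neither stationary nor Gaussian.

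To our knowledge the distribution of the flux through a finite aperture has not been obtained, nor has it been decided whether the current lines close. We solve both problems for the Gaussian ensemble in the plane. Section III gives the flux distribution for every width, Eq. (6). Section IV derives the large-scale limit, which is the counterpart of Ref. [9] for the stream function. Section V shows that open current lines appear exactly when a net current is switched on, Eqs. (19) and (20).

## II. The stream function

We measure lengths in units of $1/k$ and write
$$
\psi(\mathbf r)=\sum_{m\in\mathbb Z}a_m\phi_m(\mathbf r),\qquad \phi_m=J_m(r)e^{im\varphi}.
\tag{1}
$$
In the isotropic ensemble the $a_m$ are independent circular complex Gaussians with $\langle|a_m|^2\rangle=1$, so that $\langle\psi_R^2\rangle=\langle\psi_I^2\rangle=1/2$. Other variances of the independent fields $\psi_R,\psi_I$ only multiply $\mathbf j$ by a constant. They are covered by measuring fluxes in units of $2(\langle\psi_R^2\rangle\langle\psi_I^2\rangle)^{1/2}$.

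To describe transport we also allow the plane waves the angular power distribution $1+2\eta\cos\theta$, with $0\le\eta\le1/4$. The covariance matrix $\Sigma_{mn}=\langle a_ma_n^*\rangle$ is then tridiagonal,
$$
\Sigma_{mm}=1,\qquad \Sigma_{m+1,m}=-\Sigma_{m,m+1}=i\eta,\qquad \|\Sigma-1\|\le2\eta .
\tag{2}
$$
The field remains stationary, and $\langle\mathbf j\rangle=(\eta,0)$. Unless stated otherwise, $\eta=0$.

By Graf's addition theorem, the coefficients of the expansion about a point $\mathbf r$ are $a(\mathbf r)=U_{\mathbf r}a$, where $(U_{\mathbf r})_{mn}=\phi_{n-m}(\mathbf r)$. The $U_{\mathbf r}$ form a unitary group, and $a_0(\mathbf r)=\psi(\mathbf r)$. The Bessel recurrences give
$$
\partial_xa_m=\tfrac12(a_{m+1}-a_{m-1}),\qquad \partial_ya_m=\tfrac i2(a_{m+1}+a_{m-1}).
$$
With $u_m=a_m^*a_{m+1}$ it follows that
$$
j_y+ij_x=\tfrac12(u_0+u_{-1}),\qquad (\partial_x-i\partial_y)|a_m|^2=u_m-u_{m-1}.
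$$
Multiply the second relation by $\mathrm{sgn}\,m$, with $\mathrm{sgn}\,0=0$, and sum over $m$. The sum telescopes to $-u_0-u_{-1}$. Hence $\mathbf j=(\partial_yS,-\partial_xS)$ and $S(0)=0$ for
$$
S(\mathbf r)=a^\dagger K_{\mathbf r}a,\qquad K_{\mathbf r}=\tfrac12\left(U_{\mathbf r}^\dagger HU_{\mathbf r}-H\right),\qquad H=\mathrm{diag}(\mathrm{sgn}\,m).
\tag{3}
$$

This calculation applies directly when only finitely many $a_m$ are nonzero. It shows that the entries of $K_{\mathbf r}$ are line integrals of products of Bessel functions. Because
$$
|J_m(x)|\le (x/2)^{|m|}/|m|!\,,
\tag{4}
$$
they decay faster than exponentially in both indices. Thus $K_{\mathbf r}$ is of trace class, and Eq. (3) holds almost surely for the full series.

Equation (3) also gives
$$
K_{\mathbf r}-K_{\mathbf r'}=U_{\mathbf r'}^\dagger K_{\mathbf r-\mathbf r'}U_{\mathbf r'},\qquad \|K_{\mathbf r}\|\le1,\qquad (K_{\mathbf r})_{-m,-m}=-(K_{\mathbf r})_{mm}.
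\tag{5}
$$

## III. Flux distributions

The flux through any curve joining two points is the difference $F$ of the values of $S$ at these points. Its distribution depends only on their distance $L$. We shall prove that, for all $L\ge0$ and all real $t$,
$$
\boxed{\;\langle e^{itF}\rangle=\frac{2\cosh w(0)}{\cosh w(0)+\cosh w(L)}\,
\exp\left[-\frac12\int_0^L\left(w'^2+\sinh^2w\right)x\,dx\right]\;}
\tag{6}
$$
where $w(x)$ is the regular solution of
$$
w''+\frac{w'}x+\sinh w\cosh w=0,\qquad \sinh w(0)=t,\quad w'(0)=0 .
\tag{7}
$$
This is the radial sinh-Gordon equation for $2w$, a form of Painlevé III. Its regular solution is unique, since it satisfies a Volterra equation with kernel $x\ln(L/x)$. There is no free parameter.

For small $t$ we have $w=tJ_0(x)+O(t^3)$. Equation (6) then yields the variance
$$
V(L)=L^2(J_0^2+J_1^2)-LJ_0J_1-\tfrac12(1-J_0^2),
\tag{8}
$$
where the Bessel functions have argument $L$. It behaves as $L^2/4$ for small $L$ and as $2L/\pi+O(1)$ for large $L$.

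For $L\to0$ with $tL$ fixed, Eq. (7) turns into Liouville's equation, with solution $w=w(0)-\ln(1+t^2x^2/4)$. The right-hand side of Eq. (6) tends to $(1+t^2L^2/8)^{-1}$. Hence $F/L$ has the exponential distribution of Refs. [2,4].

For $L\to\infty$ we shall find
$$
\ln\langle e^{sF}\rangle=-\frac L\pi\ln(1-s^2)+O(\ln L)
\tag{9}
$$
for each fixed $s$ that is imaginary or lies in $(-1,1)$. To leading order, a wide aperture therefore acts as $L/\pi$ independent channels, each with flux density $\frac12e^{-|F|}$. This is the number of open modes in a wave guide of the same width.

We now derive these results, with $s$ in the range just stated. Take the two points to be $0$ and $(L,0)$, so that $U_{mn}=J_{n-m}(L)$. Gaussian integration gives
$$
\langle e^{sF}\rangle=1/\det(1-sK).
$$

The first step reduces this determinant to two Hankel determinants. Let $P_\mu$ project onto the indices $m\ge\mu$, and let $Q_\mu=U^\dagger P_\mu U$. Since $H=P_0+P_1-1$,
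$$
K=\tfrac12(Q_0+Q_1)-\tfrac12(P_0+P_1).
$$
Both $P_0-P_1$ and $Q_0-Q_1$ have rank one, and a determinant is an affine function of the strength of a rank-one perturbation. Therefore
$$
\det(1-sK)=\frac14\sum_{\mu,\nu\in\{0,1\}}\det\left[1-s(Q_\mu-P_\nu)\right].
\tag{10}
$$

Each term is evaluated by the theorem on two projections [14]. For orthogonal projections $P,Q$ with trace-class difference, put
$$
X=P(1-Q)P,\qquad Z=(1-P)Q(1-P).
$$
The theorem states that $X$ and $Z$ have the same eigenvalues $z$ in $(0,1)$, and that each of them gives a pair of eigenvalues $\pm\sqrt z$ of $Q-P$. The remaining nonzero eigenvalues of $Q-P$ are $+1$ and $-1$. Their multiplicities are those of the eigenvalue $1$ of $Z$ and of $X$, respectively. With $\iota=\mathrm{tr}\,Z-\mathrm{tr}\,X$ we thus have
$$
\det[1-s(Q-P)]=(1-s)^{\iota}\det(1-s^2X)=(1+s)^{-\iota}\det(1-s^2Z).
\tag{11}
$$

Define
$$
\Gamma_n=\left[J_{n+i+l+1}(L)\right]_{i,l\ge0},\qquad \tau_n=\det(1-s^2\Gamma_n^2).
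$$
For the pair $Q_\mu,P_\nu$, relabelling the indices gives $X=\Gamma_{\nu-\mu}^2$. Using $J_{-m}=(-1)^mJ_m$, one finds in the same way that $Z$ is unitarily equivalent to $\Gamma_{\mu-\nu}^2$. Moreover $\iota=\nu-\mu$, because
$$
\mathrm{tr}\,\Gamma_{-1}^2-\mathrm{tr}\,\Gamma_1^2=J_0^2+2\sum_{m\ge1}J_m^2=1 .
$$
The four terms in Eq. (10) are therefore $\tau_0$, $\tau_0$, $(1-s)\tau_1$, and $(1+s)\tau_1$. Summing them, and comparing the two forms in Eq. (11), we obtain
$$
\det(1-sK)=\tfrac12(\tau_0+\tau_1),\qquad \tau_{-1}=(1-s^2)\,\tau_1 .
\tag{12}
$$

The matrix $\Gamma_0^2$ is the discrete Bessel kernel known from random partitions [15]. Determinants such as $\tau_n$ are known to obey an infinite chain of Toda equations [16]. Here the second relation in Eq. (12) will close the chain. We use the commutator method of Tracy and Widom [17].

Introduce the vectors and matrices
$$
p=s\,(J_i)_{i\ge0},\qquad q=s\,(J_{i+1})_{i\ge0},\qquad e=(1,0,0,\dots)^T,
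$$
$$
N=\mathrm{diag}(0,1,2,\dots),\qquad M=s^2\Gamma_0^2,\qquad G=(1-M)^{-1}.
$$
The inverse exists because $0\le\Gamma_0^2\le1$ and $s^2<1$. The entries of $p$, $q$, and $G-1$ decay faster than exponentially, so products with $N$ cause no difficulty. A prime denotes $d/dL$. The Bessel recurrences give
$$
p'=\frac NLp-q,\qquad q'=p-\frac{N+1}Lq,
$$
and, after telescoping,
$$
M'=\tfrac12(pq^T+qp^T),\qquad [N,M]=\tfrac L2(pq^T-qp^T).
\tag{13}
$$
We also have $G'=GM'G$ and $[N,G]=G[N,M]G$.

Consider the five numbers
$$
\alpha=p^TGp,\quad \beta=p^TGq,\quad \gamma=q^TGq,\quad f=e^TGp,\quad g=e^TGq .
$$
From $s^2\Gamma_{-1}^2=M+pp^T$, $s^2\Gamma_1^2=M-qq^T$, and Eq. (13) we get
$$
\frac{\tau_{-1}}{\tau_0}=1-\alpha,\qquad \frac{\tau_1}{\tau_0}=1+\gamma,\qquad (\ln\tau_0)'=-\beta .
\tag{14}
$$
Since $q=s\Gamma_0e$, we have $1+\gamma=e^TGe$, and hence $\gamma'=fg$. Since $Ne=0$,
$$
e^TGN=-e^T[N,G]=-\tfrac L2\,(fq^T-gp^T)G .
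$$
The remaining derivatives are then
$$
\begin{aligned}
f'&=\tfrac12(f\beta+g\alpha)-\tfrac12(f\beta-g\alpha)-g=-(1-\alpha)g,\\
g'&=\tfrac12(f\gamma+g\beta)+\tfrac12(f\gamma-g\beta)+f-g/L=(1+\gamma)f-g/L,\\
\beta'&=\tfrac12(\alpha\gamma+\beta^2)+\tfrac12(\alpha\gamma-\beta^2)+\alpha-\gamma-\beta/L\\
&=1-(1-\alpha)(1+\gamma)-\beta/L .
\end{aligned}
$$
In each derivative the first bracket comes from $G'$ and the second from $[N,G]$.

Put $\kappa=\sqrt{1-s^2}$ and $\rho=\kappa(1+\gamma)$. Equations (12) and (14) give $1-\alpha=\kappa\rho$, so the system becomes
$$
\rho'=\kappa gf,\qquad f'=-\kappa g\rho,\qquad (L\kappa g)'=L\rho f,\qquad (L\beta)'=L(1-\rho^2).
\tag{15}
$$
At $L=0$ we have $\rho=\kappa$, $f=s$, and $g=\beta=0$. The first two equations are solved by
$$
\rho=\cos v,\qquad f=\sin v,\qquad v(L)=\arcsin s-\kappa\int_0^Lg\,dx .
$$
The third becomes
$$
v''+v'/L+\sin v\cos v=0,\qquad v'(0)=0 .
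$$
This implies $[\frac12L^2(v'^2+\sin^2v)]'=L\sin^2v$, so the fourth gives $\beta=\frac L2(v'^2+\sin^2v)$. Together with $\tau_0=1$ at $L=0$, Eqs. (12) and (14) now yield
$$
\det(1-sK)=\frac12\left(1+\frac{\cos v(L)}{\cos v(0)}\right)\exp\left[-\frac12\int_0^L(v'^2+\sin^2v)\,x\,dx\right].
$$
For $s=it$ the function $g$ is imaginary, so $v=iw$ with real $w$. This proves Eq. (6).

It remains to prove Eq. (9). Let $z_n\in[0,1]$ be the eigenvalues of $\Gamma_0^2$. The terms of order $s^2$ in Eq. (12), with Eq. (8), give $\sum z_n=L/\pi+O(1)$. The telescoping used in Eq. (13) gives
$$
\sum_nz_n(1-z_n)=\sum_{m\ge0>n}(Q_0)_{mn}^2=\frac{L^2}4\sum_{m\ge0>n}\frac{(J_mJ_{n+1}-J_{m+1}J_n)^2}{(m-n)^2}.
$$
For $|m|,|n|\le L/2$ the Bessel functions are uniformly $O(L^{-1/2})$, and these terms contribute $O(\ln L)$. In all other terms $m-n\ge L/2$. They contribute at most $4$, since $\sum_mJ_m^2=1$.

For $0\le z\le1$ we have $|\ln(1-s^2z)-z\ln(1-s^2)|\le C_s\,z(1-z)$. Hence $\ln\tau_0=(L/\pi)\ln(1-s^2)+O(\ln L)$. Finally, $\tau_1/\tau_0=e^TGe$ lies between $1$ and $(1-s^2)^{-1}$, and Eq. (9) follows.

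## IV. Flux correlations at large distances

The joint distribution of the fluxes between distant points has a simple limit. As $R\to\infty$,
$$
R^{-1/2}S(R\,\mathbf r)\longrightarrow B(\mathbf r)
\tag{16}
$$
in distribution, with respect to uniform convergence on compact sets. Here $B$ is Lévy's Brownian field, the centred Gaussian field with
$$
B(0)=0,\qquad \langle[B(\mathbf r)-B(\mathbf r')]^2\rangle=\frac2\pi|\mathbf r-\mathbf r'| .
$$

We begin with an estimate that will be used again below. From now on $c$ and $C$ are positive constants that may change from line to line, and $\|\cdot\|_2$ is the Hilbert–Schmidt norm. Let $A_{\mathbf r}$ be Hermitian trace-class matrices, indexed by a fixed square containing the origin, such that
$$
A_0=0,\qquad \|A_{\mathbf r}-A_{\mathbf r'}\|_2\le\sigma|\mathbf r-\mathbf r'|^{1/4}.
$$
Then the continuous field $Y(\mathbf r)=a^\dagger A_{\mathbf r}a-\langle a^\dagger A_{\mathbf r}a\rangle$ satisfies
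$$
\left\langle\exp\left(\sup|Y|/C\sigma\right)\right\rangle\le2,
\tag{17}
$$
uniformly in $0\le\eta\le1/4$.

To see this, first take $\eta=0$. For Hermitian $A$ with $\|A\|\le1/2$,
$$
\langle e^{a^\dagger Aa-\mathrm{tr}A}\rangle=e^{-\mathrm{tr}A}/\det(1-A)\le e^{\|A\|_2^2}.
$$
So the increments of $Y$ have exponential tails on the scale $\sigma|\mathbf r-\mathbf r'|^{1/4}$. A dyadic grid of mesh $2^{-l}$ has $O(4^l)$ edges. The largest increment along an edge therefore has $L^n$ norm at most $C(n+l)\sigma2^{-l/4}$. Summation over $l$ bounds the $L^n$ norm of $\sup|Y|$ by $Cn\sigma$, which gives Eq. (17). Summation over large $l$ alone bounds the modulus of continuity. For $\eta>0$ one replaces $A$ by $\Sigma^{1/2}A\Sigma^{1/2}$, which increases the norms by at most a factor $3/2$.

By Eqs. (5) and (8),
$$
\|K_{\mathbf r}-K_{\mathbf r'}\|_2^2=V(|\mathbf r-\mathbf r'|)\le C|\mathbf r-\mathbf r'| .
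\tag{18}
$$
The estimate therefore applies to $A_{\mathbf r}=R^{-1/2}K_{R\mathbf r}$ with $\sigma$ independent of $R$, and the fields in Eq. (16) are tight.

A linear combination of their values at finitely many points has the form $a^\dagger Aa$, with $\mathrm{tr}A=0$ and $\|A\|=O(R^{-1/2})$ by Eq. (5). Its variance $\mathrm{tr}A^2$ converges to that of the same combination of values of $B$, since $V(L)/L\to2/\pi$. For $n\ge3$ its cumulant $(n-1)!\,\mathrm{tr}A^n$ is bounded in modulus by $(n-1)!\,\|A\|^{n-2}\mathrm{tr}A^2$, which tends to zero. This proves Eq. (16).

We shall also need that $B$ can approximate any prescribed shape. Its spectral density is proportional to $|\mathbf q|^{-3}$, so its Cameron–Martin space contains every smooth compactly supported function vanishing at the origin. The support of a Gaussian measure is the closure of this space [18]. Hence, on any disc about the origin, $B$ lies with positive probability in any uniform neighbourhood of any continuous function vanishing at the origin.

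## V. Current lines

Every current line lies in a connected component of a level set of $S$. Let $D$ be the diameter of the component through the origin. By stationarity, $\Pr(D\ge R)$ is the mean fraction of the area covered by components of diameter at least $R$. We shall prove the following, with one constant $\zeta>0$.

*Without net current, almost surely all components of all level sets of $S$ are bounded. For $R\ge2$,*
$$
\frac{c}{\sqrt R\,\ln R}\le\Pr(D\ge R)\le\frac C{R^{\zeta}} .
\tag{19}
$$
*With a net current $0<\eta\le1/4$, the area fraction of unbounded components satisfies*
$$
\frac{c\,\eta}{\ln(1/\eta)}\le\Pr(D=\infty)\le C\eta^{2\zeta}.
\tag{20}
$$

The component through the origin is almost surely a single smooth current line. Indeed, the critical values of $S$ form a null set by Sard's theorem. By the coarea formula, almost every point with $\mathbf j\ne0$ then lies on a regular level. Since $\mathbf j(0)\neq0$ almost surely, stationarity gives the claim.

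If $D<\infty$, this line is a closed loop. The phase of $\psi$ increases strictly along it, because its gradient is $\mathbf j/|\psi|^2$. The loop therefore encloses vortices of nonzero total charge. In the isotropic ensemble almost every point thus circulates around a finite cluster of vortices, although by Eq. (19) the mean diameter of its orbit is infinite.

We begin with the upper bound in Eq. (19). A circle about the origin on which $S>0$ confines the line through the origin. Equation (16) provides such a circle with positive probability at each large scale. The difficulty is that the field has long-range correlations. We separate the scales by means of the angular momentum $m$.

Let $R_n=\Lambda^n$, with a large integer $\Lambda$ to be chosen. For $n\ge1$ let $\Pi_n$ project onto $|m|\le2R_n$, and put $\Pi_0=0$ and $\Delta_n=\Pi_n-\Pi_{n-1}$. The blocks $\Delta_na$ are independent. Define
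$$
W_n(\mathbf r)=R_n^{-1/2}\,a^\dagger\Pi_nK_{R_n\mathbf r}\Pi_na ,
$$
which is the rescaled stream function of the truncated wave.

By Eq. (4), $|J_m(x)|\le(e/4)^{|m|}$ for $x\le R_n$ and $|m|\ge2R_n$. Write both stream functions as line integrals of their currents, and use $\langle|a_m||a_l|\rangle\le1$. This gives
$$
\Big\langle\sup_{r\le1}\big|R_n^{-1/2}S(R_n\mathbf r)-W_n(\mathbf r)\big|\Big\rangle\le Ce^{-cR_n},
\tag{21}
$$
for $\eta>0$ as well. In particular, for $\eta=0$, $W_n$ converges to $B$ on the unit disc.

Decompose $W_n=\sum_{d=0}^{n-1}Y_{n,d}$, where $Y_{n,d}$ collects the terms of the quadratic form whose lowest block is $n-d$. Then $Y_{n,d}$ depends only on the blocks $n-d,\dots,n$. In particular the fields $Y_{n,0}$ are independent. All $Y_{n,d}$ have zero mean, by the last relation in Eq. (5).

The rank of $\Delta_{n-d}$ is at most $5R_{n-d}$. By Eqs. (5) and (18), the increments of the matrix of $Y_{n,d}$ therefore have Hilbert–Schmidt norm at most
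$$
2R_n^{-1/2}\|\Delta_{n-d}(K_{R_n\mathbf r}-K_{R_n\mathbf r'})\|_2
\le C\min\left(|\mathbf r-\mathbf r'|^{1/2},\Lambda^{-d/2}\right)
\le C\Lambda^{-d/4}|\mathbf r-\mathbf r'|^{1/4}.
$$
Put $y_{n,d}=\sup_{r\le1}|Y_{n,d}|$, with $y_{n,d}=0$ for $d\ge n$. Equation (17) gives
$$
\left\langle\exp\left(\Lambda^{d/4}y_{n,d}/C_1\right)\right\rangle\le2,
\tag{22}
$$
where $C_1$ does not depend on $n$, $d$, or $\Lambda$.

The error made in replacing $W_n$ by $Y_{n,0}$ is at most $E_n=\sum_{d\ge1}y_{n,d}$. Take $\Lambda$ so large that
$$
\theta_d=C_1(d+1)2^d\Lambda^{-d/4}\le1\qquad\text{for all }d\ge1 .
$$
For any finite set $I$ of scales, apply Hölder's inequality in $d$ with weights $2^{-d}$. Then apply it to the $d+1$ residue classes of $n$ modulo $d+1$. Within one class the $y_{n,d}$ are independent, so
$$
\Big\langle\exp\sum_{n\in I}E_n\Big\rangle
\le\prod_{d\ge1}\prod_{n\in I}\left\langle e^{(d+1)2^dy_{n,d}}\right\rangle^{2^{-d}/(d+1)}
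\le e^{\varepsilon|I|},
\tag{23}
$$
where $\varepsilon=C_1\sum_{d\ge1}\Lambda^{-d/4}$. In the last step each average was bounded by $2^{\theta_d}$, using Eq. (22) and Jensen's inequality.

By Sec. IV, $p_0=\Pr(\min_{r=1}B>3)$ is positive. Fix $\Lambda$ such that also $\varepsilon\le p_0/16$. Equation (23) for a single scale gives $\langle E_n\rangle\le\varepsilon$, and hence $\Pr(E_n>1)\le p_0/16$. Since $W_n\to B$, for all large $n$
$$
\Pr\left(\min_{r=1}Y_{n,0}>2\right)\ge p_0/2 .
$$

Now consider the scales $T<n\le2T$ for a large integer $T$. By independence and Hoeffding's inequality, at least $p_0T/4$ of them have $\min_{r=1}Y_{n,0}>2$, except with probability $e^{-cT}$. By Eq. (23), fewer than $p_0T/8$ of them have $E_n\ge1$, except with probability $e^{-p_0T/16}$. The event
$$
\mathcal F_T=\left\{\min_{r=1}W_n\le1\ \text{ for all }T<n\le2T\right\}
$$
therefore satisfies
$$
\Pr(\mathcal F_T)\le Ce^{-cT}.
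\tag{24}
$$

Combine this with Eq. (21). Except with probability $Ce^{-cT}$, there is an $n$ in $(T,2T]$ such that $S>\frac12\sqrt{R_n}$ on the whole circle of radius $R_n$. In that case $D<2\Lambda^{2T}$, which proves the upper bound in Eq. (19).

By the Borel–Cantelli lemma, such circles almost surely exist for all large $T$. Both their radii and the minima of $S$ on them tend to infinity. Every component of every level set is therefore enclosed by one of them.

For the upper bound in Eq. (20), note that $\mathcal F_T$ involves only $4R_{2T}+1$ coefficients. Let $\Sigma_T$ be the corresponding block of the covariance matrix (2). Let $\chi$ be the density of the distribution of these coefficients relative to the isotropic one. A Gaussian integral gives
$$
\langle\chi^2\rangle_{\eta=0}=\det\left[1-(\Sigma_T-1)^2\right]^{-1}\le(1-4\eta^2)^{-(4R_{2T}+1)} .
$$
This is bounded by a constant as long as $R_{2T}\le\eta^{-2}$. By the Cauchy–Schwarz inequality, Eq. (24) then holds with a net current too, with $c$ halved.

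Choose the largest such $T$ and use Eq. (21) again. This gives $\Pr(D=\infty)\le C\eta^{2\zeta}$, after reducing $\zeta$ if necessary. If no $T\ge1$ qualifies, then $\eta$ is bounded below and the estimate is trivial.

We turn to the lower bounds. For a region $\Omega$, let $\ell(h)$ be the length within $\Omega$ of those components of $\{S=h\}$ whose diameter is at least $R$. Since $|\mathbf j|=|\nabla S|$, stationarity and the coarea formula give
$$
\left\langle|\mathbf j(0)|\,\mathbf 1_{D\ge R}\right\rangle=\frac1{|\Omega|}\left\langle\int\ell(h)\,dh\right\rangle .
\tag{25}
$$

For $\eta=0$ let $\Omega$ be the disc of radius $2R$. Consider the event that $S<-\sqrt R$ on the circle $r=R$ and $S>\sqrt R$ on the circle $r=2R$. By Sec. IV its probability is at least some $p_1>0$ for all large $R$. On this event every regular level with $|h|<\sqrt R$ contains a loop in $\Omega$ surrounding the inner circle, so $\ell(h)\ge2\pi R$. Hence
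$$
\left\langle|\mathbf j(0)|\,\mathbf 1_{D\ge R}\right\rangle\ge p_1R^{-1/2}.
\tag{26}
$$

For $\eta>0$ let $\Omega=[0,R]^2$. Here $\langle S\rangle=\eta y$. By Eqs. (17) and (18), $\sup_\Omega|S-\eta y|<R^{3/4}$ with probability tending to one. On this event every level with $R^{3/4}<h<\eta R-R^{3/4}$ separates the bottom of the square from its top. Almost every such level contains a curve joining the two vertical sides, so $\ell(h)\ge R$. Letting $R\to\infty$ in Eq. (25), we find
$$
\left\langle|\mathbf j(0)|\,\mathbf 1_{D=\infty}\right\rangle\ge\eta .
\tag{27}
$$

The current $\mathbf j(0)$ is quadratic in $a_{-1},a_0,a_1$, so it has an exponential tail, uniformly in $\eta$. For any event $\mathcal A$ and any $\lambda>0$,
$$
\langle|\mathbf j(0)|\mathbf 1_{\mathcal A}\rangle\le\lambda\Pr(\mathcal A)+Ce^{-c\lambda}.
$$
Take $\lambda$ to be a large multiple of $\ln R$ in Eq. (26), and of $\ln(1/\eta)$ in Eq. (27). This gives the lower bounds in Eqs. (19) and (20). Bounded values of $R$ are covered by monotonicity, and the proof is complete.

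The bounds do not determine the exact decay exponent of $\Pr(D\ge R)$. They show that it is positive and at most $1/2$, if it exists. The scaling theory of Kondev and Henley [11], applied to a surface with the roughness of Eq. (16), suggests the value $1/4$. That theory is heuristic and has not been used here.

In summary, the exponential current distribution is the narrow-aperture limit of the exact law (6), and the flow consists of closed loops of all sizes until a net current opens a fraction of them. These are statements about the Gaussian ensemble, and no comparison with measurements has been made. Equation (6) can be tested by integrating measured current maps, such as those of Ref. [4], along segments. The segments should be short compared with the billiard, and absorption and leakage into the probe antenna must be negligible.
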